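# Regularity and circular splicing: one problem is undecidable, the converse is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the two basic decision problems for finite circular splicing systems in Păun's sense, and for their flat analogues. It is undecidable whether such a system generates a regular language, even if every handle is a single letter. It is decidable whether a given regular language is generated by such a system, and this problem is PSPACE-complete when the language is given by a finite monoid. Both inclusion problems between splicing languages and regular languages are undecidable. The main construction also shows that regularity is undecidable for the sentential forms of context-free grammars and for 0L languages.

## 1. Introduction

Finite linear splicing systems generate only regular languages, and Kari and Kopecki [13] proved that one can decide whether a regular language arises in this way. Finite circular splicing languages are instead incomparable with the regular languages. The following problems are stated as open by Berstel, Boasson and Fagnot [1] and in the survey [2].

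- **P1.** Can one decide whether a given system generates a regular language?
- **P2.** Can one decide whether a given regular language is a splicing language?
- **P3.** Which regular languages are splicing languages?

**Previous results.** All three problems are solved for one-letter alphabets and for marked systems, and P1 is solved for monotone complete systems; see [2, 3]. Partial results on P1 for semi-simple systems appear in [6].

The paper [1] proves that equality of a splicing language with a given regular language is decidable, and leaves both inclusion problems open. It also proves that *alphabetic* systems, whose handles have length at most one, generate context-free languages. It solves the variant of P2 restricted to alphabetic systems, where there are only finitely many possible rules. P1 is listed as open in [2] even for alphabetic systems.

For the related model of insertion systems, Malcher [17] proved that regularity and both inclusion problems are undecidable. For sentential forms of context-free grammars, Salomaa [18] proved in 1973 that equivalence is undecidable. Their regularity problem has been studied for minimal linear grammars [16] and solved positively for two-symbol deterministic systems [4]; see also [9]. I know of no earlier solution of the general problem, or of its analogue for 0L systems (see [12] for these systems).

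**New results.** All splicing systems below have finitely many initial words and rules. Every statement about splicing holds in both the circular and the flat model.

**Theorem A.** It is undecidable, and in fact $\Sigma^0_1$-complete, whether a splicing system generates a regular language. This holds for systems in which every handle is a single letter. It also holds, with longer handles, over a fixed two-letter alphabet.

**Theorem B.** It is decidable whether a regular language is generated by a splicing system, and if so a generating system can be computed. The problem is PSPACE-complete when the language is given by a morphism to a finite monoid, presented by its multiplication table. For a deterministic automaton as input, it is PSPACE-hard and in EXPSPACE.

Theorem B rests on an effective characterization of the regular splicing languages (Theorem 5), which gives an answer to P3.

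**Theorem C.** Regularity is undecidable for the set of sentential forms of a context-free grammar, for pure context-free languages, and for propagating 0L languages.

**Theorem D.** Given a splicing system $S$ and a regular language $K$, both $K\subseteq L(S)$ and $L(S)\subseteq K$ are undecidable. The first remains undecidable for alphabetic systems.

Theorems A and C do not follow from the undecidability of regularity for context-free languages. These devices have no hidden symbols, so every intermediate word belongs to the language. The usual grammar for invalid computations [10] produces a nonregular set of unfinished error checks, whether or not the machine halts.

We arrange that, when the machine halts, every long unfinished check has a second derivation, using a short completed check near the left end of the word. The nonregular part is then absorbed.

## 2. Definitions

A *rule* is a quadruple of words $\langle\alpha\mid\gamma-\delta\mid\beta\rangle$, called its *handles*.

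- In the **flat** model, the rule produces $x\alpha\gamma z\delta\beta y$ from the operands $x\alpha\beta y$ and $\gamma z\delta$.
- In the **circular** model, we identify a circular language with a set of words closed under conjugacy ($xy\sim yx$). The rule produces all conjugates of $uv$ from the operands $u=\beta x\alpha$ and $v=\gamma z\delta$.

A *splicing system* $S=(A,I,R)$ consists of an alphabet, a finite initial set and a finite set of rules. In the circular model $I$ is closed under conjugacy. The language $L(S)$ is the least set containing $I$ and closed under the rules. A production with an empty operand gives nothing new. Hence every word of $L(S)\setminus I$ is produced from two nonempty words of $L(S)$.

An *insertion system* has finitely many axioms and finitely many rules $(u,x,v)$. Such a rule rewrites a factor $uv$ to $uxv$. The language of the system is the set of all descendants of the axioms, including the axioms themselves.

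## 3. The main construction

**Theorem 1.** From a Turing machine one can compute an insertion system, with language $L$, and a regular language $K_0$, with the following properties.

1. There is one axiom. It consists of two distinct letters, the second being $Z$.
2. Every rule is a triple $(a,c,b)$ of pairwise distinct letters, with $a,c\ne Z$.
3. $L$ is regular if and only if the machine halts on the empty input.
4. $K_0\subseteq L$ if and only if the machine does not halt on the empty input.

### 3.1 Sweeping machines

A *sweeping machine* has a finite state set $Q$, an initial state $q_0$, a tape alphabet $\Delta$, and a partial function
$$\tau:Q\times(\Delta\cup\{\dashv\})\to Q\times\Delta .$$
From a configuration $(q,\sigma)\in Q\times\Delta^*$, it reads $\sigma{\dashv}$ from left to right, writing one letter for each letter read. If it needs an undefined transition, it halts. Otherwise it ends in a state $q'$ with output $\sigma'$, and the next configuration consists of $q'$ and the reversal of $\sigma'$. It starts in $(q_0,\varepsilon)$.

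A sweeping machine can simulate a Turing machine. It stores the simulated head and state as a mark on one tape cell, remembers the direction of the current sweep, and treats $\dashv$ as a fresh blank cell. The first sweep writes the initial marked blank. Each simulated move is performed during a sweep in the direction of that move. We may therefore use a sweeping machine such that:

- $\tau(q_0,a)$ is defined exactly for $a={\dashv}$;
- every transition changes the state (add a parity bit);
- the machine halts exactly when it enters a state $q_h$ with no outgoing transitions, and this happens exactly when the Turing machine halts.

### 3.2 Histories and faults

Let $\Gamma$ consist of two copies, with *colours* 0 and 1, of
$$\{\,[_q,\ ]_q : q\in Q\,\}\ \cup\ \operatorname{dom}\tau .$$
Its elements are called *cells*. For cells of the same colour, define $\rightsquigarrow$ by:

- $[_q\rightsquigarrow(q,a)$;
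- $(q,a)\rightsquigarrow(q',b)$ if $a\ne{\dashv}$ and the transition $(q,a)$ enters $q'$;
- $(q,\dashv)\rightsquigarrow\ ]_{q'}$ if the transition $(q,\dashv)$ enters $q'$.

Write $x\to y$ if $x\rightsquigarrow y$, or if $x=\ ]_q$ and $y=[_q$ have opposite colours. Then $x\to y$ implies $x\neq y$.

Let $s$ be $[_{q_0}$ with colour 0. A word over $\Gamma$ is *legal* if it starts with $s$ and consecutive cells are related by $\to$.

The *history* is the word $H=H_0H_1\cdots$. The row $H_t$ has colour $t\bmod 2$ and records sweep $t$: an opening bracket with the starting state, the transitions used, and a closing bracket with the final state. A complete row $H_t$ has length $t+3$. If the machine halts, $H$ is finite and ends with an incomplete row. Otherwise $H$ is infinite.

Using new symbols $\#$ and $\bot$, give each cell an input and an output:

| cell | in | out |
|---|---|---|
| $[_q$ | $\#$ | $\dashv$ |
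| $(q,a)$ | $a$ | the letter written |
| $]_q$ | $\bot$ | $\#$ |

A pair $(x,y)$ of cells *of opposite colours* is *matched* if $\mathrm{out}(x)=\mathrm{in}(y)$, and *mismatched* otherwise. The definition of a sweep gives the following.

> $(*)$ The $j$-th cell from the end of $H_t$ and the $j$-th cell of $H_{t+1}$ are matched, whenever both exist.

A *fault* is a word $w\,x_1\cdots x_k\,y_k\cdots y_1\,z$ over $\Gamma$, with $k\ge0$, such that
$$w\rightsquigarrow x_1\rightsquigarrow\cdots\rightsquigarrow x_k,\qquad y_k\rightsquigarrow\cdots\rightsquigarrow y_1\rightsquigarrow z,$$
each $(x_i,y_i)$ is matched, and $(w,z)$ is mismatched.

**Lemma 2.** A legal word is a prefix of $H$ if and only if it has no fault as a factor.

*Proof.* Each half of a fault has one colour, and the two colours differ. If a fault occurred in $H$, its centre would be a row boundary and its halves would lie in the two adjacent rows. The pair $(w,z)$ would contradict $(*)$.

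Conversely, take a legal word that is not a prefix of $H$. Let $pz$, with $z\in\Gamma$, be its shortest prefix that is not a prefix of $H$. The cells $s$, $(q,\dashv)$ and $]_q$ each have a unique successor, and $H$ always continues with that successor. So $p$ does not end in one of these cells, and
$$p=H_0\cdots H_t\,y_k\cdots y_1,\qquad t\ge0,\quad 1\le k<|H_t|,$$
where $y_k\cdots y_1$ is a prefix of $H_{t+1}$.

Let $wx_1\cdots x_k$ be the suffix of $H_t$ of length $k+1$. The pairs $(x_i,y_i)$ are matched by $(*)$. After $p$, the machine is in some state $q$ and is about to read $\mathrm{out}(w)$. By legality, $z=(q,b)\in\operatorname{dom}\tau$. If $b=\mathrm{out}(w)$, then $pz$ would be a prefix of $H$. Hence $(w,z)$ is mismatched, and $pz$ ends with a fault. ∎

### 3.3 The insertion system

The alphabet is $B=\{x^-,x^+:x\in\Gamma\}\cup\{Y,Z\}$. Let $h$ be the morphism $h(x)=x^-x^+$. The *good pairs* are the words $x^-x^+$, and the words $x^+y^-$ with $x\to y$.

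The axiom is $s^-Z$. The rules are as follows, with $w,x,y,z\in\Gamma$.

| | rule | condition |
|---|---|---|
| 1 | $(a,\ b,\ Z)$ | $ab$ is a good pair |
| 2 | $(w^+,\ Y,\ Z)$ | none |
| 3 | $(w^+,\ z^-,\ Y)$ | $(w,z)$ is mismatched |
| 4 | $(x^-,\ y^-,\ Y)$ | $x\ne y$ |
| 5 | $(x^-,\ x^+,\ y^-)$ | $x\ne y$ |
| 6 | $(w^+,\ y^+,\ z^-)$ | $w,z$ have opposite colours and $y\rightsquigarrow z$ |
| 7 | $(w^+,\ x^-,\ y^+)$ | $w\rightsquigarrow x$ and $(x,y)$ is matched |
| 8 | $(x^-,\ y^-,\ y^+)$ | $x,y$ have opposite colours |

Assertions 1 and 2 of Theorem 1 hold by inspection.

Call rules 5–8 *internal*. The signs of two adjacent letters determine which internal rule could apply between them. **No internal rule applies inside a good pair.** For $x^-x^+$, the colour condition of rule 8 fails. For $w^+z^-$ with $w\to z$, the colour condition of rule 6 forces $z$ to be an opening bracket, which has no $\rightsquigarrow$-predecessor.

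Define two languages.

- $E$ is the set of descendants, under internal rules, of the words $h(uw)z^-$ with $uw$ legal and $(w,z)$ mismatched.
- $T$ is the set of descendants, under internal rules, of the words $x_0^-\cdots x_m^-$ with $m\ge0$ and consecutive cells distinct.

Write $\circ$ for concatenation overlapping in one letter: $pa\circ aq=paq$. It is undefined when the two letters differ. Extended to languages, it is associative and preserves regularity.

Let $P^+$ be the image under $h$ of the legal words, and let $P$ be the set of nonempty prefixes of words of $P^+$. Both are regular. We claim that
$$L=PZ\ \cup\ P^+YZ\ \cup\ (E\circ T)YZ. \tag{1}$$

An internal step creates no adjacent pair involving $Y$ or $Z$. So any derivation can be reordered to use rules 1–4 first. Those rules produce exactly the words of $PZ\cup P^+YZ$, to which no internal rule applies, and the words
$$\bigl(h(uw)z^-\circ z^-x_1^-\cdots x_m^-\bigr)YZ$$
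whose two factors are as in the definitions of $E$ and $T$. Since contexts are single letters, the internal rules act independently on these two factors. This proves (1).

**Lemma 3.** Every word of $E$ has the form
$$h(u\,w\,x_1\cdots x_k)\ \mu\ h(y_k\cdots y_1)\,z^-, \tag{2}$$
where $uw$ is legal, $wx_1\cdots x_ky_k\cdots y_1z$ is a fault, and $\mu$ is one of
$$\varepsilon,\qquad y^+,\qquad x^-y^+,\qquad x^-y^-y^+\qquad(x\ne y).$$
Every word of this form with $\mu=\varepsilon$ belongs to $E$. If $\mu\ne\varepsilon$, the word is not a prefix of any word of $h(\Gamma^*)$.

*Proof.* In $h(uw)z^-$, only the last pair can be rewritten. From a pair $w^+z^-$ of opposite colours, a derivation can only proceed along
$$w^+z^-\ \overset{6}{\Rightarrow}\ w^+y^+z^-\ \overset{7}{\Rightarrow}\ w^+x^-y^+z^-\ \overset{8}{\Rightarrow}\ w^+x^-y^-y^+z^-\ \overset{5}{\Rightarrow}\ w^+x^-x^+y^-y^+z^- ,$$
because at each stage at most one adjacent pair is not good. The whole cycle is possible exactly when $w\rightsquigarrow x$, $y\rightsquigarrow z$ and $(x,y)$ is matched. The derivation can then continue only in $x^+y^-$, which is again a pair of opposite colours. Induction gives the first two assertions.

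If $\mu\neq\varepsilon$, the word contains two adjacent letters of equal sign, or a factor $x^-y^+$ with $x\ne y$. Neither occurs in $h(\Gamma^*)$. ∎

**Lemma 4.** The language $T$ is regular and satisfies $T\circ T=T$. It contains $E$, and it contains $h(v)t^-$ whenever $vt$ is legal and $t\in\Gamma$. Moreover, if a suffix of a word of $T$ begins with a pair $t^-t^+$, then that suffix belongs to $T$.

*Proof.* Call the following finitely many words *chunks*:

1. $w^-z^-$, with $w\ne z$;
2. $w^-w^+z^-$, with $w\ne z$;
3. $w^-w^+y^+z^-$, with $w,z$ of opposite colours and $y\rightsquigarrow z$;
4. $w^-w^+x^-y^+z^-$, with the conditions of type 3, $w\rightsquigarrow x$, and $(x,y)$ matched.

Let $T'$ consist of the single minus letters and all $\circ$-products of chunks. Each chunk descends from $w^-z^-$, so $T'\subseteq T$.

An internal step turns a chunk of type 1, 2 or 3 into a chunk of the next type. It turns a chunk of type 4 into
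$$w^-w^+x^-\ \circ\ x^-y^-\ \circ\ y^-y^+z^-,$$
a product of three chunks. So $T'$ is closed under internal rules. It contains the words generating $T$, and hence $T=T'$. This proves regularity and $T\circ T=T$.

If consecutive cells of $vt$ are distinct, then $h(v)t^-$ is a single minus letter or a product of chunks of type 2. This covers the legal words and the words generating $E$, and gives both containments.

Finally, the only minus letter in the interior of a chunk is $x^-$ in type 4. It is followed by $y^+$ with $y\ne x$. So an occurrence of $t^-t^+$ always starts at the beginning of a chunk, which proves the last assertion. ∎

### 3.4 End of the proof of Theorem 1

For every legal word $vt$ with $t\in\Gamma$, we have
$$h(v)t^-YZ\in L\iff vt\text{ is not a prefix of }H. \tag{3}$$

Indeed, suppose the left side holds. By (1), $h(v)t^-$ has a prefix in $E$. By Lemma 3 this prefix has $\mu=\varepsilon$, so $vt$ contains a fault. Lemma 2 gives the right side.

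Conversely, suppose the right side holds. By Lemma 2, some prefix $v't'$ of $vt$ ends with a fault. Then $h(v')t'^-\in E$ by Lemma 3. The suffix of $h(v)t^-$ starting at this letter $t'^-$ is a single letter or begins with $t'^-t'^+$. It lies in $T$ by Lemma 4, and (1) gives the left side.

**Suppose the machine does not halt.** If $L$ were regular, then by (3) the set of prefixes of $H$ would be regular. The infinite word $H$ would then be ultimately periodic. This is impossible, since the distances between its successive opening brackets tend to infinity.

**Suppose the machine halts.** Let $E_0$ be the finite set of words of $E$ of length at most $4|H|+2$. We show by induction on length that every $e\in E$ lies in $E_0\circ T$. This is clear for $e\in E_0$.

Otherwise write $e$ in the form (2), and put $v=uwx_1\cdots x_k$. This word is legal, and $k\le |v|-1$. Thus
$$4|H|+2<|e|\le 2|v|+3+2k+1\le4|v|+2 .$$
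So $v$ is longer than $H$. By Lemma 2, some prefix $v't$ of $v$ ends with a fault.

The word $e'=h(v')t^-$ belongs to $E$. It is a proper prefix of $e$, and it is followed in $e$ by $t^+$. Lemma 4 gives $e\in e'\circ T$. By induction, $e\in E_0\circ T\circ T=E_0\circ T$.

Therefore $E\circ T=E_0\circ T$, and $L$ is regular by (1). This proves assertion 3.

For assertion 4, let $K_0$ consist of the words $h(v)t^-YZ$ such that $vt$ is legal and $t$ is a transition entering $q_h$. This language is regular. By (3), it is contained in $L$ exactly when $H$ contains no such transition. ∎

## 4. Proofs of Theorems A and C

Take the system of Theorem 1. By its first two assertions, each word of $L$ contains $Z$ exactly once, at the end. Moreover, no word of $L$ has two equal adjacent letters, even cyclically.

**Proof of Theorem A.** Let $A=\{a_\ell,a_r:a\in B\}$, and let $g$ be the morphism $g(a)=a_\ell a_r$. Put $J=\{g(c):c\in B,\ c\ne Z\}$. The initial set is $\{g(s^-Z)\}\cup J$, closed under conjugacy in the circular model. For each insertion rule $(a,c,b)$, take the splicing rule
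$$\langle a_r\mid c_\ell-c_r\mid b_\ell\rangle .$$

We claim that $L(S)$ is $g(L)\cup J$ in the flat model, and its conjugacy closure in the circular model. Each insertion is simulated by a splice with $g(c)$, so all these words are generated. It remains to check that the set is closed under the rules.

In the flat model, the first operand contains $a_rb_\ell$, so it lies in $g(L)$. The second operand ends in $c_r\ne Z_r$, so it is $g(c)$. The splice therefore performs the insertion $(a,c,b)$.

In the circular model, the first operand begins with $b_\ell$ and ends with $a_r$. Since $a\ne b$, it is not conjugate to a word of $J$. So it is a word of $g(L)$ opened between $g(a)$ and $g(b)$. This position is interior because $a\ne Z$. The second operand begins with $c_\ell$ and ends with $c_r$. No word of $L$ has the cyclic factor $cc$, so this operand is $g(c)$. Again the splice performs the insertion $(a,c,b)$. This proves the claim.

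In both models $g(L)=L(S)\cap A^*Z_r$. The morphism $g$ is injective, and conjugacy closure preserves regularity. Hence $L(S)$ is regular if and only if $L$ is, that is, if and only if the machine halts.

For two letters, let $\kappa$ encode the $i$-th letter of $A$ as $01^i0$, with $i\ge1$. Apply it to the initial words and the handles. In a linear or cyclic product of codewords, every occurrence of a codeword is one of the factors of the product. All four handles are nonempty, so all cuts fall between codewords. The new system therefore generates $\kappa(L(S))$, or its conjugacy closure. The inverse image of this language under $\kappa$ is $L(S)$, so regularity is preserved in both directions.

Finally, regularity is semidecidable: enumerate the regular languages $K$ and test whether $L(S)=K$, which is decidable by [1, Theorem 3.1]. ∎

It follows that no computable function of an alphabetic system bounds the size of the minimal automaton of its language when that language is regular. Such a bound would make the last enumeration finite.

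**Proof of Theorem C.** Use symbols $X_{ab}$ for $a,b\in B$, the axiom $X_{s^-Z}$, and a production
$$X_{ab}\to X_{ac}X_{cb}$$
for each insertion rule $(a,c,b)$. By induction, the derivable words are exactly
$$X_{a_1a_2}X_{a_2a_3}\cdots X_{a_{n-1}a_n}\qquad(a_1\cdots a_n\in L).$$
This coding and its inverse are finite-state transductions. So the set of derivable words is regular exactly when $L$ is. This proves the theorem for pure context-free grammars, whose language is by definition the set of all derivable words.

To obtain an ordinary grammar in Chomsky normal form, add a terminal $\bar X$ and a production $X\to\bar X$ for each symbol $X$. Its sentential forms are the inverse image of the preceding language under the surjective morphism that removes bars. This preserves regularity in both directions.

To obtain a propagating 0L system, add instead all productions $X\to X$. Parallel and sequential rewriting then derive the same words. ∎

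## 5. The regular splicing languages

Fix either model. Let $K=\varphi^{-1}(F)$, where $\varphi:A^*\to M$ is a morphism to a finite monoid. After adjoining an identity and restricting to the image, we may assume that $\varphi$ is onto and $\varphi^{-1}(1)=\{\varepsilon\}$. In the circular model we assume that $K$ is closed under conjugacy. This is necessary, and can be checked on $M$ in polynomial time.

A rule is *sound* if $K$ is closed under it. Write $a,b,c,d$ for the images of $\alpha,\beta,\gamma,\delta$. Soundness means that for all $x,y,z\in M$:

- in the flat model, $xaby\in F$ and $czd\in F$ imply $xaczdby\in F$;
- in the circular model, $bxa\in F$ and $czd\in F$ imply $bxaczd\in F$.

So soundness depends only on the images of the handles, and can be tested in polynomial time.

A *certificate* for a word $w$ is a way to produce $w$ by a sound rule from two nonempty words of $K$. In the flat model, this is a factorization $w=x\alpha\gamma z\delta\beta y$. In the circular model, it is a factorization $\beta x\alpha\gamma z\delta$ of a conjugate of $w$. There the starting point of $w$ divides one of the six factors into two possibly empty parts.

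In either model, then, a certificate is a factorization $w=w_1\cdots w_7$ together with one of at most six assignments of roles to the pieces. A piece forming all or part of a handle is a *handle piece*. The following observation is the key one.

> $(**)$ For a fixed assignment of roles, whether a factorization is a certificate depends only on $(\varphi(w_1),\dots,\varphi(w_7))$.

Define the *type* of a word $e$ to be
$$\theta(e)=\{(\varphi(f_1),\dots,\varphi(f_7)) : e=f_1\cdots f_7\}\subseteq M^7 .$$

Equality of types is a congruence. Indeed, a factorization of $ee'$ comes, for some $j$, from a factorization of $e$ whose pieces after the $j$-th are empty and a factorization of $e'$ whose pieces before the $j$-th are empty. Since $\varphi$ detects emptiness, $\theta(e)$ and $\theta(e')$ determine $\theta(ee')$.

Call a nonempty word $e$ *stable* if $\theta(ee)=\theta(e)$. Then $\theta(e^n)=\theta(e)$ and $\varphi(e^n)=\varphi(e)$ for all $n\ge1$.

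Put $C=2^{|M|^7}$ and $N=3\cdot C!$. **Every word of length $N$ has a stable factor.** To see this, colour each pair of its $N+1$ cut positions by the type of the factor between them. The standard Ramsey bound for $C$ colours gives a monochromatic triangle. So there are adjacent nonempty factors $e,e'$ with $\theta(e)=\theta(e')=\theta(ee')$, and then $\theta(ee)=\theta(e)$.

**Theorem 5.** The following are equivalent.

- **(a)** $K$ is generated by a splicing system.
- **(b)** Whenever $w=u_0e_1u_1\cdots e_mu_m\in K$, with $m\ge1$ and all $e_i$ stable, $w$ has a certificate in which no handle piece contains both a letter before and a letter after one of the displayed factors $e_i$.
- **(c)** Every word of $K$ of length at least $N$ has a certificate whose handle pieces have length at most $2N$.
- **(d)** $K$ is generated from its words of length less than $N$ by the set of all sound rules with handles of length at most $4N$.

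Pumping many factors at once was used for linear splicing in [8, 13]. Here the cuts may fall inside the pumped factors, and the types let us undo the pumping in that case.

*Proof.* **(a) ⇒ (b).** Let $K=L(S)$. All rules of $S$ are sound. Choose $n$ greater than the lengths of all its initial words and handles. The word
$$W=u_0e_1^nu_1\cdots e_m^nu_m$$
lies in $K$ and is not an initial word. So it has a certificate $W=W_1\cdots W_7$ whose handle pieces have length less than $n$.

Label each letter of $W$ by the index of its piece. The labels divide each $e_i^n$ into seven possibly empty parts. Since $\theta(e_i^n)=\theta(e_i)$, there is a factorization of $e_i$ with the same seven images. Replace $e_i^n$ by $e_i$, labelled according to that factorization.

Because $\varphi$ detects emptiness, exactly the same labels occur in $e_i$ as occurred in $e_i^n$. So after all replacements the labels are still nondecreasing from left to right. They define a factorization $w=w_1\cdots w_7$ with $\varphi(w_j)=\varphi(W_j)$ for every $j$. By $(**)$ it is a certificate.

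If $w_j$ has letters on both sides of $e_i$, then $W_j$ contains all of $e_i^n$. So $|W_j|\ge n$, and this piece is not a handle piece.

**(b) ⇒ (c).** Divide $w$ into blocks of length $N$ and a shorter remainder. Choose a stable factor in each full block, and apply (b). If a handle piece had length at least $2N+1$, its interior would have length at least $2N-1$ and would contain a full block. This is excluded by (b).

**(c) ⇒ (d).** We use the induction of [1, Theorem 3.1]. The system in (d) generates a subset of $K$, because its rules are sound. A handle consists of at most two pieces. So by (c), each word of $K$ of length at least $N$ is produced by one of its rules from two shorter words of $K$. Hence all of $K$ is generated.

**(d) ⇒ (a)** is immediate. ∎

The system in (d) is computable from $K$. Applying the equality test of [1] to it already decides P2. The next section gives the sharper complexity bound.

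## 6. Proof of Theorem B

### 6.1 Upper bound

A *distance automaton* is a nondeterministic finite automaton whose transitions have weight 0 or 1. The cost of an accepted word is the least total weight of an accepting run. The automaton is *limited* if the costs of its accepted words are bounded. Limitedness is decidable [11] and belongs to PSPACE [14, 15].

For $w\in K$, let $f(w)$ be the minimum of $|w|$ and of the total handle lengths of all certificates for $w$. If $K$ is a splicing language, then $f$ is bounded. Conversely, suppose $f\le k$. Then every word of $K$ longer than $k$ has a certificate with handles of length at most $k$. The induction in (c) ⇒ (d) shows that $K$ is a splicing language.

The function $f$ is computed by the union of two distance automata.

- The first computes $\varphi(w)$, accepts $K$, and pays 1 for every letter.
- The second guesses an assignment of roles and a factorization into seven pieces. It stores the images of the pieces and pays 1 for each letter of a handle piece. It accepts if the stored data describe a certificate, which is well defined by $(**)$.

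A word with a certificate belongs to $K$, so the union accepts exactly $K$. It has $O(|M|^7)$ states and can be built in polynomial time. This gives the PSPACE bound. The transition monoid of a deterministic automaton has at most exponential size, which gives the EXPSPACE bound.

### 6.2 Lower bound

We use a variant of corridor tiling [5, 7]. An instance consists of an integer $n\ge4$ in unary, a finite set $D$ of tiles, a map $\mathrm{col}:D\to\mathbb Z/n\mathbb Z$, and relations $\mathrm{Hor},\mathrm{Ver}\subseteq D^2$. We require that $(a,b)\in\mathrm{Hor}$ implies $\mathrm{col}(b)=\mathrm{col}(a)+1$. A *solution* is an infinite word $d_0d_1\cdots$ with
$$(d_i,d_{i+1})\in\mathrm{Hor},\qquad(d_i,d_{i+n})\in\mathrm{Ver}\qquad\text{for all }i.$$

Existence of a solution is PSPACE-hard. To see this, take a deterministic polynomial-space machine and an input. Assume that it has a unique accepting configuration and repeats its final configuration after halting. Choose a polynomially bounded $n$ such that it uses at most $n$ cells and halts in fewer than $2^n$ steps.

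Read a tile sequence as consecutive rows with columns $0,\dots,n-1$. Each row carries a configuration and an $n$-bit counter. Impose three conditions:

- the counter increases by one modulo $2^n$ from each row to the next;
- a row with nonzero counter holds the successor of the previous configuration;
- a row with counter zero holds the initial configuration, and the previous row holds the accepting one.

These conditions are expressed by Hor and Ver in the usual way. A tile stores its column, its own and its neighbours' tape symbols, a counter bit and a carry. It also stores a flag for "the counter is zero", constant along the row and checked by a running conjunction. The number of tiles is polynomial, and a solution exists exactly when the machine accepts.

Given an instance, let $U\subseteq D^*$ be the finite set of all conjugates of the following words:

1. the words $ab$ with $\mathrm{col}(b)-\mathrm{col}(a)\neq\pm1$;
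2. the words of length 3 none of whose conjugates is a Hor-path;
3. the Hor-paths $d_0\cdots d_n$ with $(d_0,d_n)\notin\mathrm{Ver}$.

**An infinite word is a solution if and only if it has no factor in $U$.** A solution clearly avoids the first two families and the paths in the third. A nontrivial rotation of such a path contains the pair $d_nd_0$, whose columns are equal, so it is avoided too.

Conversely, suppose a word avoids $U$. By the second family, each factor of length 3 is a rotation of a Hor-path, with columns $j,j+1,j+2$. A nontrivial rotation has adjacent columns $j+2,j$, which the first family excludes. So the whole word is a Hor-path, and the third family gives the vertical condition.

Now add a letter $\diamond$, and put
$$A=D\cup\{\diamond\},\qquad K=A^*\diamond A^*\ \cup\ U .$$
This language is closed under conjugacy. **In either model, $K$ is a splicing language if and only if the instance has no solution.**

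Suppose there is a solution, and let $x$ be any prefix of it. In a certificate for $\diamond x$, one operand would contain no $\diamond$. That operand would be a factor of $x$ belonging to $U$, which is impossible. So infinitely many words of $K$ have no certificate, and $f$ is unbounded.

Suppose there is no solution. By König's lemma, every sufficiently long word over $D$ has a factor in $U$. We show that $f$ is bounded.

- A word with at least two occurrences of $\diamond$ is produced by inserting the word $\diamond$, using the sound rule $\langle\varepsilon\mid\diamond-\varepsilon\mid\varepsilon\rangle$.
- A sufficiently long word with one $\diamond$ has a factor $\alpha v$ with $|\alpha|=n+2$ and $v\in U$. It is produced by inserting $v$ with the rule $\langle\alpha\mid\varepsilon-\varepsilon\mid\varepsilon\rangle$. This rule is sound, because every word of $K$ of length at least $n+2$ contains $\diamond$.

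Only finitely many words of $K$ remain, so $f$ is bounded.

It remains to recognize $K$ by a small monoid. Put all words containing $\diamond$ in one class, and all other words longer than $n+1$ in a second class. For a remaining word of length at most 3, record the word itself. For any other word, record its length, its first and last letters, and whether zero, one or several of its adjacent pairs lie outside Hor. If exactly one does, also record that pair.

These records define a congruence with $O(n|D|^4)$ classes, whose multiplication table is computable in polynomial time. The congruence recognizes $K$. Indeed, a word of $D^{n+1}$ belongs to $U$ exactly when precisely one of its cyclically adjacent pairs $(a,b)$ lies outside Hor and that pair satisfies $(b,a)\notin\mathrm{Ver}$.

The monoid also gives a deterministic automaton of the same size. Since PSPACE is closed under complement, both hardness claims follow. ∎

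## 7. Proof of Theorem D

For $K\subseteq L(S)$, use the alphabetic system of Section 4. Let $K$ be $g(K_0)$, closed under conjugacy in the circular model. Then $K\subseteq L(S)$ if and only if $K_0\subseteq L$. This is undecidable by Theorem 1.

For $L(S)\subseteq K$, we use Malcher's theorem [17] that it is undecidable whether the language $L_1\subseteq\Sigma^*$ of an insertion system is contained in a given regular language $K_1$.

First surround the axioms by new markers $\triangleright$ and $\triangleleft$, and discard rules that insert the empty word. Replace each rule $(u,x,v)$ by all rules $(au,x,vb)$ with $a\in\Sigma\cup\{\triangleright\}$ and $b\in\Sigma\cup\{\triangleleft\}$. The new system generates $\triangleright L_1\triangleleft$, and its contexts are nonempty.

A *tag* is a pair $(\rho,i)$, where $\rho$ is a rule and $i\in\{1,2,3\}$. A *spelling* of a nonempty word $a_1\cdots a_m$ is a word
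$$\lfloor_{t_1}a_1\rfloor_{t'_1}\ \cdots\ \lfloor_{t_m}a_m\rfloor_{t'_m}\qquad\text{with } t'_j\ne t_{j+1}\text{ for }j<m,$$
where the tagged brackets are new letters. It is *closed with tag $t$* if $t_1=t'_m=t$, and *open* otherwise.

The initial words of $S$ are the open spellings of the axioms and, for each rule $\rho=(u,x,v)$, the closed spellings of $x$ with a tag $(\rho,i)$. For each such $\rho$, take all splicing rules
$$\langle\alpha\mid\lfloor_t-\rfloor_t\mid\beta\rangle$$
in which $\alpha$, $\beta$ and $\alpha\beta$ spell $u$, $v$ and $uv$, and $t=(\rho,i)$ differs from the last tag of $\alpha$ and the first tag of $\beta$.

We claim that every generated word is, up to conjugacy in the circular model, one of the following:

- an open spelling of a word of $\triangleright L_1\triangleleft$;
- a closed spelling, with a tag $(\rho,i)$, of a descendant of the word inserted by $\rho$.

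Consider a splice between two such words. The second operand must be a closed spelling with tag $t$, opened at its ends, since $\rfloor_t$ is cyclically followed by $\lfloor_t$ nowhere else. In the first operand, the site $\alpha\beta$ cannot wrap around the ends of the spelling. This is because it contains neither a factor $\rfloor_{t'}\lfloor_{t'}$ nor a spelling of $\triangleleft\,\triangleright$.

The splice therefore inserts a descendant of $x$ between $u$ and $v$, preserves the outer tags, and yields a spelling. The insertion system obtains the same result by applying $\rho$ and then rewriting inside $x$. This proves the claim.

Conversely, every word of $\triangleright L_1\triangleleft$ has a generated open spelling, because at each insertion at least one of the three tags of the rule is available.

Let $K$ be the complement of the set of conjugates of spellings of words in $\triangleright(\Sigma^*\setminus K_1)\triangleleft$. It is regular and closed under conjugacy. The generated closed spellings contain no markers, so they lie in $K$. Hence $L(S)\subseteq K$ if and only if $L_1\subseteq K_1$. ∎

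This last problem is decidable for alphabetic systems, since their languages are effectively context-free [1].

## 8. Remaining questions

The rules in Theorem A have $|\alpha\beta|=|\gamma\delta|=2$. The theorem does not cover semi-simple systems, where both lengths are one, and P1 remains open for them. The exact complexity of P2 for automaton input also remains open, between PSPACE and EXPSPACE.
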